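# Absorbing processes in Richardson diffusion: arbitrary shapes and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive particle (a predator) in a turbulent flow absorbs all the passive particles (the preys) that enter a region around it. The Richardson equation describes its catch only on average. We determine the catch in a single realization of the Kraichnan flow, for which that equation is exact, and for a smooth region of any shape. We prove that in three dimensions the catch grows almost surely at the mean stationary rate and has Gaussian fluctuations. Their variance is linear in time, is given by a variational formula, and strictly exceeds the Poisson value. In dimension $d$, with a diffusivity proportional to $r^\xi$, the variance is linear if and only if $2d+3\xi>6$. We also find the long-time behavior of the mean flux and of the first passage times for every shape, correcting a published exponent.

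---

Pairs of particles separate much faster in a turbulent flow than in Brownian motion. Richardson [1] accounted for this with a diffusivity that grows with the separation $r$. In the inertial range it equals $\kappa r^{4/3}$, where $\kappa$ is proportional to the cube root of the mean dissipation rate, and the density of separations obeys

$$\partial_t f=\kappa r^{-2}\partial_r\big(r^{10/3}\partial_r f\big).\tag{1}$$

Absorption problems go back to Smoluchowski's theory of reaction rates [2]. They arise in turbulence when a planktonic predator eats every prey that the flow brings within its reach [3]. Pigolotti, Jensen and Vulpiani [4] used Eq. (1) to study the time-dependent flux into a sphere and the first passage times. Since $r^{1/3}$ is a nine-dimensional Bessel process, the spherical problem is now covered by exact results on Bessel hitting times [5].

All of this concerns averages over the flow. A given predator lives in one realization, and the same eddies move all its preys. Equation (1) does not say whether its catch follows the average, or how far it departs from it. The distribution of the catch matters for the survival of fish larvae [6], and large fluctuations of the uptake appear in simulations of small absorbers [7]. The closest theorems that we know concern the volume swept by a rigid body along one random path: a law of large numbers for diffusion in a periodic flow [8], and central limit theorems for Brownian [9] and stable [10] paths. They do not cover a medium that is itself deformed by the flow.

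To go beyond averages one needs a velocity field. We take the incompressible Kraichnan ensemble [11], in dimension $d\ge2$ and with exponent $0<\xi<2$. For $d=3$ and $\xi=4/3$, which we call the Richardson case, it yields Eq. (1) exactly. The velocity relative to the predator is $\sum_k u_k(x)\dot B^k_t$. Here the $B^k$ are independent Brownian motions and the $u_k$ are smooth divergence-free modes, with

$$\begin{aligned}Q(x,y)&\equiv\sum_k u_k(x)\otimes u_k(y)=D(x)+D(y)-D(x-y),\\ D(x)&=\kappa|x|^\xi\Big[\mathbb 1+\tfrac{\xi}{d-1}(\mathbb 1-\hat x\otimes\hat x)\Big].\end{aligned}\tag{2}$$

The absorbing region $K$ is fixed in this frame. It is the closure of a smooth bounded neighborhood of the origin, and its complement $\Omega$ is connected. A prey follows a weak solution of $dX=\sum_ku_k(X)\,dB^k$, with generator $L=\nabla\cdot D\nabla$, until the time $\tau$ at which it hits $K$. Because the field is rough, $B$ need not determine the path. As is standard [12], the preys move independently given $B$, each with the conditional law of $X$. The volume cleared up to time $t$ is

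$$V(t)=\int_\Omega P_x(\tau\le t\mid B)\,dx.\tag{3}$$

The preys initially form a Poisson process of density $\rho$. Given $B$, the number $N(t)$ of captures is then Poisson with mean $\rho V(t)$.

We write $\langle\cdot\rangle$ for the average over $B$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$ or $L^2(\Omega^2)$. The letters $c,C$ denote positive constants. We set

$$h_t(x)=P_x(\tau\le t),\quad h(x)=P_x(\tau<\infty),\quad \mathcal E(f)=\int_\Omega\nabla f\cdot D\nabla f,\quad \alpha=d-2+\xi .$$

The mean flux per unit density is $\Phi(t)=d\langle V(t)\rangle/dt$, and its stationary value is the capacity $\Phi=\mathcal E(h)$.

In this Letter we prove the following results, for every such $K$. The first extends the two problems of Ref. [4] to arbitrary shapes. As $t\to\infty$, at fixed $x$,

$$\Phi(t)-\Phi\simeq\Phi^2G(t),\qquad P_x(t<\tau<\infty)\simeq[1-h(x)]\,\Phi\,G(t),\tag{4}$$

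where

$$G(t)=\frac{[(2-\xi)^2\kappa t]^{-\nu}}{\kappa\,\alpha\,\omega_d\,\Gamma(\nu+1)},\qquad \nu=\frac{\alpha}{2-\xi},$$

and $\omega_d$ is the area of the unit sphere. In the Richardson case $\nu=7/2$.

The main result concerns fluctuations. We show that

$$\lim_{t\to\infty}\frac{\operatorname{Var}V(t)}{t}=\sigma^2\equiv\sup_{F\in C_c^\infty(\Omega^2)}\big[2(S,F)-\mathcal E_1(F)\big]\in(0,\infty],\tag{5}$$

where $S(x,y)=\nabla h(x)\cdot Q(x,y)\nabla h(y)$ and

$$\mathcal E_1(F)=\iint\big[\nabla_xF\cdot D(x)\nabla_xF+\nabla_yF\cdot D(y)\nabla_yF+\nabla_xF\cdot Q(x,y)\nabla_yF\big].$$

The constant $\sigma^2$ is finite if and only if

$$2d+3\xi>6,\quad\text{that is,}\quad 3\alpha>d.\tag{6}$$

This includes every $\xi$ in three dimensions. Under condition (6), $V(t)/t\to\Phi$ and $N(t)/t\to\rho\Phi$ almost surely, and in distribution

$$\frac{V(t)-\Phi t}{\sqrt t}\to\mathcal N(0,\sigma^2),\qquad \frac{N(t)-\rho\Phi t}{\sqrt t}\to\mathcal N(0,\rho\Phi+\rho^2\sigma^2).\tag{7}$$

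Finally, if $d+2\xi>4$, the transient of the mean flux bounds the fluctuations:

$$\sigma^2\le2\Phi\|h\|^2=2\Phi\int_0^\infty[\Phi(t)-\Phi]\,dt.\tag{8}$$

For a sphere of radius $R$ in the Richardson case, this gives a pure number $\gamma$ such that

$$\lim_{t\to\infty}\frac{\operatorname{Var}N(t)}{E\,N(t)}=1+\gamma\rho R^3,\qquad 0<\gamma\le\frac{24\pi}{5}.\tag{9}$$

Preys that diffused independently according to Eq. (1) would give $\gamma=0$.

We begin with the mean. Outside a ball containing $K$, expand the solution $h$ of $Lh=0$ in spherical harmonics. The radial term is proportional to $|x|^{-\alpha}$ and the others decay faster. Hence $h\simeq A|x|^{-\alpha}$, and conservation of the flux gives $\Phi=\kappa\alpha\omega_dA$. Since $0\le h_t\uparrow h$, Schauder estimates on dyadic shells, rescaled to unit size, give

$$|\nabla h|+|\nabla h_t|\le C|x|^{-\alpha-1},\qquad \nabla h_t\to\nabla h\ \text{ pointwise as }t\to\infty.\tag{10}$$

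The bound holds in all of $\Omega$ for $t\ge1$, and outside a fixed neighborhood of $K$ for all $t$.

Let $e^{tL}$ be the semigroup with absorption on $\partial K$. For each real $n$ we have $L|x|^n\le C_n|x|^n$ in $\Omega$. It follows that, for bounded times and $g\in C_c^\infty(\Omega)$, the functions $h_t$ and $e^{tL}g$ decay faster than any power of $|x|$, and so do their gradients. We may therefore integrate by parts in the time derivatives of $\int[1-(1-h_t)^2]$ and of $(1-h,h_t)$, obtaining

$$2\int_0^t\mathcal E(h_s)\,ds=\int_\Omega(2h_t-h_t^2)<\infty,\qquad \langle V(t)\rangle=\Phi t+(h,h_t).\tag{11}$$

Condition (6) means that $h^3$ is integrable. Since $hh_t\le h^{3/2}h_t^{1/2}$, for every $\ell$ we have

$$(h,h_t)\le C\ell^d+\Big(\int_{|x|>\ell}h^3\Big)^{1/2}\langle V(t)\rangle^{1/2}.$$

Under (6) this gives $\langle V(t)\rangle=O(t)$, and then, as $\ell$ is arbitrary,

$$\langle V(t)\rangle=\Phi t+o(\sqrt t).\tag{12}$$

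We next prove Eq. (4), whose analogues for Brownian and stable motion are classical [13]. Continue $X$ beyond $\tau$ without absorption, and put $h=1$ on $K$. Up to a linear change of time, $|X|^{1-\xi/2}$ is a Bessel process of dimension $2\nu+2$. If it starts at the origin, $|X_t|^{2-\xi}/[(2-\xi)^2\kappa t]$ has a Gamma law of shape $\nu+1$. Therefore $A\,E_0|X_t|^{-\alpha}=\Phi G(t)$.

Put $Y_t=h(X_t)/[\Phi G(t)]$ and fix $1<p<d/\alpha$. Bessel processes are stochastically increasing in their starting point, so $E_xY_t^p\le C$ for all $x$ and $t$. Scaling and uniform integrability then give $E_xY_t\to1$ for each $x$. By the Markov property at a fixed time $T$, we have $E_x[Y_t;\tau>T]\to P_x(\tau>T)$. By Hölder's inequality, $E_x[Y_t;T<\tau\le t]\le C\,P_x(T<\tau<\infty)^{1-1/p}$. Letting $t\to\infty$ and then $T\to\infty$, we find

$$\frac{h(x)-h_t(x)}{\Phi G(t)}=E_x[Y_t;\tau>t]\to1-h(x),$$

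which is the second relation in (4). The ratio is uniformly bounded, and $h-h_t$ solves the diffusion equation and vanishes on $\partial K$. By the boundary Schauder estimate the gradients converge as well. The flux of $h-h_t$ through $\partial K$ is $\Phi(t)-\Phi$, and that of $1-h$ is $\Phi$. This proves the first relation.

The sphere in the Richardson case provides a check. With $b=(r/R)^{1/3}$, $t_R=9R^{2/3}/\kappa$ and $z=\sqrt{st_R}$, the known Bessel transform [5] reads

$$E_xe^{-s\tau}=b^{-7}e^{-(b-1)z}\,\frac{\chi(bz)}{\chi(z)},\qquad \chi(z)=z^3+6z^2+15z+15 .$$

The Laplace transform of the flux is thus $\frac{4\pi}{3}\kappa R^{7/3}[7/s+t_R(z^2+3z+3)/\chi(z)]$. Since $\chi$ has no zeros with $\operatorname{Re}z\ge0$, inversion along the cut gives

$$\Phi(t)=\frac{4\pi\kappa R^{7/3}}{3}\left[7+\frac2\pi\int_0^\infty\frac{y^6e^{-y^2t/t_R}\,dy}{225+45y^2+6y^4+y^6}\right].\tag{13}$$

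Both (4) and (13) yield $\Phi(t)/\Phi-1\simeq(t_R/t)^{7/2}/(840\sqrt\pi)$. The arXiv version of Ref. [4] has the correct stationary flux but a different transient: it omits the factor $9$ in $t_R$, and uses $12$ in place of the coefficient $6$ of $\chi$. Its $t^{-5/2}$ tail for the first passage density is incompatible with (4). For the sphere the correct tail is $t^{-9/2}$, as also follows from Ref. [5].

We turn to the fluctuations, using the Wiener chaos method of Le Jan and Raimond [12]. Put $T_k=u_k\cdot\nabla$, so that $\sum_k\|T_kf\|^2=2\mathcal E(f)$. By incompressibility, $T_k$ is antisymmetric on functions that vanish on $\partial K$. The surviving preys are described by the random functional

$$\theta_t(g)=\int_\Omega E_x[g(X_t);\tau>t\mid B]\,dx.$$

With the weight $w=|x|^{2d}$ we have $e^{tL}w\le e^{Ct}w$. The Minkowski, Jensen and Cauchy–Schwarz inequalities then give

$$\langle\theta_t(g)^2\rangle^{1/2}\le\int_\Omega(e^{tL}g^2)^{1/2}\le Ce^{Ct}\|g\|_{L^2(w)}.$$

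For $g\in C_c^\infty(\Omega)$, apply Itô's formula to $(e^{(t-s)L}g)(X_s)$ and to $h_{t-s}(X_s)$ up to time $t\wedge\tau$. Condition on $B$ and integrate over $x$. The stochastic Fubini theorem applies because $(e^{tL}g^2)^{1/2}$ and $h_t^{1/2}$ are integrable. The result is

$$\theta_t(g)=(1-h_t,g)+\sum_k\int_0^t\theta_s(T_ke^{(t-s)L}g)\,dB^k_s,\tag{14}$$

$$V(t)=\langle V(t)\rangle+\sum_k\int_0^t\theta_s(T_kh_{t-s})\,dB^k_s.\tag{15}$$

To solve (14), take any deterministic family $f=(f_s)$ with $e_0=2\int_0^t\mathcal E(f_s)\,ds<\infty$, and define

$$\psi^{(1)}_t=\sum_k\int_0^te^{(t-s)L}T_kf_s\,dB^k_s,\qquad \psi^{(n+1)}_t=-\sum_k\int_0^te^{(t-s)L}T_k\psi^{(n)}_s\,dB^k_s.$$

Let $e_n=2\int_0^t\langle\mathcal E(\psi_s^{(n)})\rangle\,ds$. The Itô isometry and the energy identity for $e^{tL}$ give $\langle\|\psi^{(n)}_t\|^2\rangle+e_n=e_{n-1}$. Thus $e_n\le e_0$, and the orthogonal series $\psi_t[f]=\sum_n\psi^{(n)}_t$ converges in mean square. It is linear in $f$.

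Write $h_\bullet$ for the family $(h_s)$ and $h$ for the constant family. Projecting (14) on successive chaoses and integrating by parts shows, by induction, that $\theta_t=1-h_t+\psi_t[h_\bullet]$. At each order the identity extends from $C_c^\infty(\Omega)$ to $L^2(w)$ by continuity. Moreover $(1,T_kh_s)=0$, because $u_k$ has no net flux through $\partial K$. Equation (15) becomes

$$V(t)-\langle V(t)\rangle=I_t+U_t(h_\bullet,h_\bullet),\tag{16}$$

where

$$I_t=-\sum_k\int_0^t(h_s,T_kh_{t-s})\,dB^k_s,\qquad U_t(f,g)=\sum_k\int_0^t(\psi_s[f],T_kg_{t-s})\,dB^k_s.$$

The two terms lie in different chaoses and are therefore orthogonal.

The variance of $U_t$ involves the joint motion of two preys, which is degenerate when they coincide. We regularize it by setting $\psi^\lambda=\sum_n\lambda^{n-1}\psi^{(n)}$ with $1/2\le\lambda<1$, and we define $U^\lambda_t$ accordingly. By orthogonality, second moments increase to their true values as $\lambda\uparrow1$. Since $e_n\le e_0$, the field $\psi^\lambda$ has finite mean energy. It solves

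$$d\psi^\lambda=L\psi^\lambda\,dt+\sum_k(T_kf_t-\lambda T_k\psi^\lambda)\,dB^k.$$

Its mean is zero. By Itô's product rule, its covariance $F_t(x,y)=\langle\psi_t^\lambda(x)\psi^\lambda_t(y)\rangle$ is the finite-energy weak solution of

$$\partial_tF=-H_\lambda F+S[f_t],\qquad F_0=0,\qquad S[f]=\sum_kT_kf\otimes T_kf.\tag{17}$$

Note that $S[h]=S$ and $\|S[f]\|\le2\mathcal E(f)$. The operator $H_\lambda$ is the Dirichlet realization of $-L_x-L_y-\lambda^2\sum_kT_k^xT_k^y$. Its quadratic form is $\mathcal E_\lambda=\lambda^2\mathcal E_1+(1-\lambda^2)\mathcal E_0$, where

$$\mathcal E_1(F)=\tfrac12\sum_k\|(T^x_k+T^y_k)F\|^2,\qquad \mathcal E_0(F)=\tfrac12\sum_k\big(\|T^x_kF\|^2+\|T^y_kF\|^2\big).$$

This form is comparable to $\mathcal E_0$. Hence $H_\lambda$ is self-adjoint, $C_c^\infty(\Omega^2)$ is a form core, and the solution of (17) is unique. We obtain

$$\langle U^\lambda_t(f,g)^2\rangle=\int_0^t(S[g_{t-s}],F_s)\,ds=\iint_{0<r<s<t}\big(S[g_{t-s}],e^{-(s-r)H_\lambda}S[f_r]\big)\,dr\,ds.\tag{18}$$

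Following Kipnis and Varadhan [14], we measure the sources in the dual norm

$$\|J\|_*^2=\sup_{F\in C_c^\infty(\Omega^2)}\big[2(J,F)-\mathcal E_1(F)\big],$$

so that $\sigma=\|S\|_*$. The spectral theorem gives $\int_0^\infty(S,e^{-uH_\lambda}S)\,du=\sup_F[2(S,F)-\mathcal E_\lambda(F)]$. Since $\mathcal E_\lambda\ge\lambda^2\mathcal E_1$ and $\mathcal E_\lambda(F)\to\mathcal E_1(F)$, it follows that

$$\lim_{\lambda\uparrow1}\int_0^\infty(S,e^{-uH_\lambda}S)\,du=\sigma^2.\tag{19}$$

For $t\ge1$ define

$$a_t(f)=\int_0^1\|S[f_s]\|\,ds+\Big(\int_1^t\|S[f_s]\|_*^2\,ds\Big)^{1/2},$$

and let $\zeta=\sup_{s\le t}\|F_s\|+(\int_0^t\mathcal E_\lambda(F_s)\,ds)^{1/2}$. The energy identity for (17) is

$$\tfrac12\|F_s\|^2+\int_0^s\mathcal E_\lambda(F_r)\,dr=\int_0^s(S[f_r],F_r)\,dr.$$

Because $|(J,F)|\le2\|J\|_*\mathcal E_\lambda(F)^{1/2}$, the right side is at most $2a_t(f)\zeta$. Hence $\zeta\le Ca_t(f)$. In the same way, (18) is at most $2a_t(g)\zeta$. Letting $\lambda\uparrow1$, we get

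$$\langle U_t(f,g)^2\rangle\le C\,a_t(f)\,a_t(g).\tag{20}$$

To bound the dual norm we need the Hardy inequality

$$\iint\min(|x|,|y|)^{\xi-2}F^2\le C\,\mathcal E_1(F),\qquad F\in C_c^\infty(\Omega^2).\tag{21}$$

Related estimates for the Kraichnan operators appear in Ref. [15]. We give a direct proof, whose first step is a local nondeterminism argument in the spirit of Pitt [16].

Let $p=\nabla_xF$, $p'=\nabla_yF$ and $m=\min(|x|,|x-y|)$. By the spectral representation of (2), the integrand of $\mathcal E_1(F)$ is

$$c\int\Big|(\mathbb 1-\hat q\otimes\hat q)\big[(e^{iq\cdot x}-1)p+(e^{iq\cdot y}-1)p'\big]\Big|^2\frac{dq}{|q|^{d+\xi}}.$$

Fix a smooth divergence-free field $v$ supported in the open unit ball with $|v(0)|=1$, and rotate it so that $p\cdot v(0)=|p|$. The field $v_m(z)=v((z-x)/m)$ vanishes at $0$ and at $y$, so

$$|p|=p\cdot[v_m(x)-v_m(0)]+p'\cdot[v_m(y)-v_m(0)].$$

Write the right side as a Fourier integral. The transform $\hat v_m$ is transverse and satisfies $\int|\hat v_m|^2|q|^{d+\xi}dq=Cm^{-\xi}$. By the Cauchy–Schwarz inequality, the integrand of $\mathcal E_1(F)$ is at least $c\,m^\xi|\nabla_xF|^2$.

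Now fix $y$, let $x_\perp$ be the component of $x$ orthogonal to $y$, and consider the vector field

$$Z(x)=\begin{cases}|x|^{\xi-2}x+|x-y|^{\xi-2}(x-y),&\xi\le1,\\ m^{\xi-2}x_\perp,&\xi>1.\end{cases}$$

In both cases $|Z|\le2m^{\xi-1}$. Its divergence is at least $\alpha m^{\xi-2}$ in the first case and at least $(d-3+\xi)m^{\xi-2}$ in the second, and both coefficients are positive. From $\int F^2\,\nabla\cdot Z\,dx=-2\int F\,Z\cdot\nabla_xF\,dx$ and the Cauchy–Schwarz inequality we get

$$\int m^{\xi-2}F^2\,dx\le C\int m^\xi|\nabla_xF|^2\,dx.$$

Since $m^{\xi-2}\ge|x|^{\xi-2}$, integrating over $y$ and exchanging the two variables proves (21).

We have $|S[f](x,y)|\le C|x|^{\xi/2}|\nabla f(x)|\,|y|^{\xi/2}|\nabla f(y)|$, so (21) implies

$$\|S[f]\|_*^2\le C\iint_{|x|\le|y|}|x|^2|\nabla f(x)|^2\,|y|^\xi|\nabla f(y)|^2\,dx\,dy.\tag{22}$$

If $|\nabla f|\le C|x|^{-\alpha-1}$, the integral over $y$ is $O(|x|^{-\alpha})$. What remains is $\int_\Omega|x|^{-3\alpha}dx$, which converges exactly under condition (6).

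We can now prove the limit theorems. Assume (6). By (10), (11), (22) and dominated convergence, $\sigma^2$ is finite and

$$a_t(h_\bullet)+a_t(h)=O(\sqrt t),\qquad a_t(h_\bullet-h)=o(\sqrt t).$$

By bilinearity, $U_t(h_\bullet,h_\bullet)-U_t(h,h)=U_t(h_\bullet-h,h_\bullet)+U_t(h,h_\bullet-h)$. By (20), this difference has mean square $o(t)$.

The term $I_t$ is also negligible. Under (6) the function $|x|^{\xi/2-2\alpha-1}$ is integrable on $\Omega$, and the divergence theorem gives $(h,T_kh)=\frac12\int\nabla\cdot(u_kh^2)=0$. By Minkowski's inequality,

$$\Big[\sum_k(h_s,T_kh_u)^2\Big]^{1/2}\le C\int_\Omega|x|^{\xi/2}\,|h_s\nabla h_u-h\nabla h|\,dx.$$

The right side is bounded for $u\ge1$ and tends to zero as $s,u\to\infty$. For $u\le1$ it is at most $C[1+\mathcal E(h_u)^{1/2}]$, which is square integrable in $u$ by (11). Hence $\langle I_t^2\rangle=o(t)$.

It remains to treat $U_t(h,h)$. Extend $B$ to negative times, and let $\psi_{r,s}$ be the field at time $s$ generated by the constant family $h$ switched on at time $r$. Put $\eta^k_{r,s}=(\psi_{r,s},T_kh)$, so that $U_t(h,h)=\sum_k\int_0^t\eta^k_{0,s}\,dB^k_s$. For $r'<r\le s$, apply (17) to a source that acts only during $[r',r]$. This gives

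$$\sum_k\big\langle(\eta^k_{r',s}-\eta^k_{r,s})^2\big\rangle=\lim_{\lambda\uparrow1}\int_{s-r}^{s-r'}(S,e^{-uH_\lambda}S)\,du.$$

The limit is monotone, and it is additive in the interval of integration. By (19) its total mass is $\sigma^2<\infty$. Thus $\eta_{r,s}$ converges in mean square, as $r\to-\infty$, to a stationary adapted process $\eta_s$. This process satisfies $\langle|\eta_s|^2\rangle=\sigma^2$, and $\langle|\eta_s-\eta_{0,s}|^2\rangle\to0$ as $s\to\infty$. Together with (12) and (16), this yields

$$V(t)=\Phi t+M_t+o(\sqrt t)\ \text{ in mean square},\qquad M_t=\sum_k\int_0^t\eta^k_s\,dB^k_s.\tag{23}$$

The martingale $M$ has $\langle M_t^2\rangle=\sigma^2t$, which proves the limit in (5) under (6). Its increments are stationary, and they are ergodic because they are shifts of a fixed functional of the white noise. For any such square-integrable martingale, $M_t/\sqrt t$ converges to $\mathcal N(0,\sigma^2)$ [17]. This is the first limit in (7).

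Given $B$, the characteristic function of $(N-\rho\Phi t)/\sqrt t$ at the point $q$ is

$$\exp\big[\rho V(e^{iq/\sqrt t}-1)-iq\rho\Phi\sqrt t\big]=\exp\Big[iq\rho\frac{V-\Phi t}{\sqrt t}-\frac{q^2\rho V}{2t}+O(Vt^{-3/2})\Big].$$

Its modulus is at most one, so averaging over $B$ gives the second limit in (7). Also $\operatorname{Var}N=\rho\langle V\rangle+\rho^2\operatorname{Var}V=O(t)$. Chebyshev's inequality and the Borel–Cantelli lemma give the almost sure limits along $t=n^2$. They extend to all $t$ because $V$ and $N$ are nondecreasing.

We now drop condition (6), and show that $\sigma^2$ is positive and that the condition is necessary. Since $h\simeq A|x|^{-\alpha}$, every shell $\ell<|x|<2\ell$ with $\ell$ large contains a point $x_\ell$ where $|\nabla h|\ge c\ell^{-\alpha-1}$. There

$$S(x_\ell,x_\ell)=2\nabla h\cdot D\nabla h\ge c\,\ell^{\xi-2\alpha-2}.$$

The kernel $Q$ is continuous and homogeneous, and the rescaled Schauder estimates give $|\nabla^2h|\le C\ell^{-\alpha-2}$. The same lower bound on $S$, with a smaller constant, therefore holds on a ball of radius $c\ell$ around $(x_\ell,x_\ell)$. A rescaled bump $F_\ell\ge0$ on this ball has

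$$(S,F_\ell)\ge c\,\ell^{2d+\xi-2\alpha-2},\qquad \mathcal E_1(F_\ell)\le C\ell^{2d+\xi-2}.$$

For $\ell=4^j$ the supports are disjoint. Optimizing over finite linear combinations gives

$$\sigma^2\ge\sum_{j\ge j_0}\frac{(S,F_{4^j})^2}{\mathcal E_1(F_{4^j})}\ge c\sum_{j\ge j_0}4^{j(d-3\alpha)}.$$

The sum is always positive, and it diverges when (6) fails.

In that case we still have to show that $\operatorname{Var}V(t)/t\to\infty$. By (16), $\operatorname{Var}V(t)\ge\langle U^\lambda_t(h_\bullet,h_\bullet)^2\rangle$. Letting the source in (17) act during a vanishing time interval shows that $e^{-uH_\lambda}S[f]$ is a limit of covariances. The integrand in (18) is thus the scalar product of two positive semidefinite kernels, and it is nonnegative. By (10), $\mathcal E(h_r-h)\to0$, so $S[h_r]\to S$ in $L^2(\Omega^2)$. Fatou's lemma gives

$$\liminf_{t\to\infty}\frac{\operatorname{Var}V(t)}{t}\ge\int_0^\infty(S,e^{-uH_\lambda}S)\,du .$$

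Letting $\lambda\uparrow1$ and using (19) completes the proof of (5) and (6).

The last step is the bound (8). The condition $d+2\xi>4$ means that $\|h\|<\infty$, and it implies (6). Since $Lh=0$, we have $(L_x+L_y+\sum_kT^x_kT^y_k)(h\otimes h)=S$. Hence $(S,F)=-\mathcal E_1(h\otimes h,F)$ for every test function $F$, and the Cauchy–Schwarz inequality gives

$$\sigma^2\le\mathcal E_1(h\otimes h)=2\Phi\|h\|^2+\sum_k(h,T_kh)^2=2\Phi\|h\|^2.$$

By (11), $\|h\|^2=\int_0^\infty[\Phi(t)-\Phi]\,dt$. For the sphere in the Richardson case, $h=(R/r)^{7/3}$ and $\|h\|^2=12\pi R^3/5$. Rescaling (5) shows that $\gamma=\sigma^2/(\Phi R^3)$ depends on neither $R$ nor $\kappa$. This proves (9).

In summary, in the three-dimensional Kraichnan flow the stationary flux predicted by the Richardson equation is the feeding rate of almost every predator, whatever the shape of its range of interception. The deviations are Gaussian and strictly super-Poissonian. For a sphere in the Richardson case, the relative excess of variance is at most $18/5$ times the mean number of preys in a volume equal to that of the sphere. The threshold (6) can be written as $d/(2-\xi)>3/2$, which is also the condition of the central limit theorem for a stable sausage of index $2-\xi$ [10]. We have not evaluated $\gamma$, nor found the limit law for $d=2$ and $\xi\le2/3$. The effects of a finite correlation time and of the viscous and integral scales also remain to be studied.

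---

[1] L. F. Richardson, Proc. R. Soc. London A **110**, 709 (1926).

[2] M. von Smoluchowski, Z. Phys. Chem. **92**, 129 (1917).

[3] T. Osborn, J. Plankton Res. **18**, 185 (1996); J. Mann, S. Ott, H. L. Pécseli and J. Trulsen, Phys. Rev. E **65**, 026304 (2002).

[4] S. Pigolotti, M. H. Jensen and A. Vulpiani, Phys. Fluids **18**, 048104 (2006); arXiv:nlin/0602013.

[5] Y. Hamana and H. Matsumoto, arXiv:1302.4526; K. Uchiyama, arXiv:1208.6071; and references therein.

[6] H. L. Pécseli *et al.*, Limnol. Oceanogr. **64**, 1034 (2019).

[7] A. Sozza, M. Cencini, F. De Lillo and G. Boffetta, arXiv:2004.10256.

[8] P. H. Haynes, V. H. Hoang, J. R. Norris and K. C. Zygalakis, arXiv:1003.3990.

[9] J.-F. Le Gall, Ann. Probab. **16**, 991 (1988).

[10] W. Cygan, N. Sandrić and S. Šebek, arXiv:2001.10453.

[11] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

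[12] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002).

[13] F. Spitzer, Z. Wahrsch. Verw. Gebiete **3**, 110 (1964); S. C. Port, Pacific J. Math. **21**, 161 (1967).

[14] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[15] G. Eyink and J. Xin, arXiv:chao-dyn/9605008; V. Hakulinen, arXiv:math-ph/0210001.

[16] L. D. Pitt, Indiana Univ. Math. J. **27**, 309 (1978).

[17] P. Billingsley, Proc. Am. Math. Soc. **12**, 788 (1961).
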